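\documentclass[10pt]{article}
\usepackage[fleqn]{amsmath}
\usepackage{amsthm,amssymb,enumerate}
\usepackage[margin=1.15in]{geometry}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Le}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem*{Rk}{Remark}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\SSS}{\mathbf{S}}
\newcommand{\window}{\mathbf{W}_{\!\rho}}
\newcommand{\PP}{\operatorname{\mathbb{P}}}
\newcommand{\EE}{\operatorname{\mathbb{E}}}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\conv}{\underset{\rho\to\infty}{\longrightarrow}}
\newcommand{\bad}{\mathcal{E}}

\title{A short proof of the limit laws for extreme inradii\\ in the Poisson line tessellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the cells of a Poisson line tessellation whose incentres fall in a disc
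of area $\rho$. Chenavier and Hemsley found the limit laws of the $r$-th smallest
and the $r$-th largest of their inradii as $\rho\to\infty$. We give a short,
self-contained proof which handles both extremes in the same way. We plant one
extreme inball at a random position, and a union bound over lattice points shows
that no other extreme inball is likely to be created or destroyed. The argument
also shows that the cells with the smallest inradii are triangles with high
probability.
\end{abstract}

\textbf{AMS 2010 Subject Classifications} \quad 60D05 -- 60G70 -- 60G55 -- 60F05

\section{Introduction}

\paragraph{The Poisson line tessellation}
Write $\SSS$ for the unit circle and $\sigma$ for arc length on it, so that
$\sigma(\SSS)=2\pi$. For $u\in\SSS$ and $h\in\RR$, put
$H(u,h):=\{y\in\RR^2:\langle y,u\rangle=h\}$. Throughout, $X$ is a Poisson process
of lines with the motion invariant intensity measure
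\begin{equation}\label{eq:mu}
  \mu(\cdot):=\int_{\SSS}\int_0^\infty \ind{H(u,h)\in\,\cdot}\;dh\,\sigma(du).
\end{equation}
Almost surely, $X$ cuts the plane into bounded convex polygons, called
\emph{cells}. They form the stationary and isotropic Poisson line tessellation of
intensity $\pi$. Each cell contains a unique largest disc, its \emph{inball},
whose centre and radius are the \emph{incentre} and the \emph{inradius} of the
cell.

The extremes of the inradius were first studied by Chenavier and
Hemsley~\cite{CH}. The main obstacle is that one line can touch several inballs,
however far apart they are. For small inradii, they applied a limit theorem of
Schulte and Th\"ale~\cite{ST} to a truncated $U$-statistic and then removed the
truncation. For large inradii, they found the limits of all the moments of the
number of exceedances, sorting tuples of inballs by their clusters and by a graph
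which records the shared lines. Chenavier and Nagel~\cite{CN} adapted several of
these estimates to STIT tessellations, and Bonnet~\cite{Bo} described the shape of
small typical cells in any dimension.

The work closest to ours is that of Otto~\cite{O}, who treated large inradii by
coupling the process with its Palm version. For this extreme he obtains more than
we do, namely point process convergence in every dimension, with a rate. His proof
uses an approximation theorem with six error terms, which extends one of
Bobrowski, Schulte and Yogeshwaran~\cite{BSY}, and a Blaschke--Petkantschin
formula in which some of the hyperplanes are held fixed.

\subsection{Contributions}
Let $\window$ be the disc of area $\rho$ centred at the origin. Among the inradii
of the cells with incentre in $\window$, let $m_{\window}[r]$ be the $r$-th
smallest and $M_{\window}[r]$ the $r$-th largest. If there are fewer than $r$ such
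cells, we set them equal to $\infty$ and $0$ respectively. We give a new proof of
the main theorem of~\cite{CH}.

\begin{Th}[Chenavier and Hemsley]\label{Th:main}
Fix an integer $r\geq1$.
\begin{enumerate}[(i)]
\item For every $t\geq0$,
\[
  \PP\Big(m_{\window}[r]\geq \frac{t}{2\pi^2\rho}\Big)
  \conv e^{-t}\sum_{k=0}^{r-1}\frac{t^k}{k!}.
\]
\item For every $t\in\RR$,
\[
  \PP\Big(M_{\window}[r]\leq \frac{\log(\pi\rho)+t}{2\pi}\Big)
  \conv e^{-e^{-t}}\sum_{k=0}^{r-1}\frac{e^{-kt}}{k!}.
\]
\end{enumerate}
\end{Th}

\begin{Rk}
In the arXiv version of~\cite{CH}, Part (ii) is printed with $\log\rho$, while its
proof uses $\log(\pi\rho)$. The latter is the correct centring. The equivalent
statement with $\log\rho$ has $\pi e^{-t}$ in place of $e^{-t}$ in the limit.
\end{Rk}

Like Otto, we use the Palm coupling: we choose a disc of extreme radius, delete
the lines which meet it and add three tangents. This is an instance of the
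classical coupling approach to Poisson approximation~\cite{BHJ}. We combine it
with the recursion between consecutive Poisson probabilities, in the manner of
Pianoforte and Schulte~\cite{PS}. It then suffices to show that, with high
probability, no other extreme inball meets an added or a deleted line.

Our simplification lies in this last step. We round the centre of such an inball
to a lattice point, a standard device in random covering problems, and we forget
which lines it touches. All that we retain is a tiny disc met by two lines in
Part~(i), or a large disc met by none in Part~(ii). The lattice point lies in one
of a few thin strips of length $O(\rho^{1/2})$, so a crude union bound is enough.
No integral over inballs which share lines has to be estimated, and we need
neither higher moments nor a general approximation theorem. Apart from basic
properties of the line process, the only result we quote is the Mecke formula.

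\paragraph{The shape of cells with small inradius}
The second theorem of~\cite{CH} follows in a few more lines.

\begin{Th}[Chenavier and Hemsley]\label{Th:triangle}
Fix $r\geq1$. With probability tending to one as $\rho\to\infty$, the cells which
realise $m_{\window}[1],\dots,m_{\window}[r]$ are all triangles.
\end{Th}

\begin{Rk}
We use only that $\window$ has area $\rho$ and diameter $O(\rho^{1/2})$. Both
proofs therefore apply unchanged to $\rho^{1/2}W$, for any bounded Borel set $W$
of area one.
\end{Rk}

\subsection{Layout}
Section~\ref{sec:prelim} fixes the notation and describes the coupling.
Section~\ref{sec:technical} contains two lemmas common to both extremes. Small
inradii, including Theorem~\ref{Th:triangle}, are treated in
Section~\ref{sec:small}, and large inradii in Section~\ref{sec:large}.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation}
\begin{itemize}
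\item $\Po(\tau)$ is the Poisson law with mean $\tau$.
\item The letter $c$ stands for finite constants which may depend on $t$ but not
on $\rho$. We always take $\rho$ large enough.
\item $B(x,s)$ is the closed disc with centre $x$ and radius $s$.
By~\eqref{eq:mu} and translation invariance, the lines which meet it have
$\mu$-measure $2\pi s$.
\item $U$ is the set of triples $u=(u_1,u_2,u_3)\in\SSS^3$ whose convex hull has
the origin in its interior, and $a(u)$ is the area of this hull. Any two vectors
of such a triple are linearly independent.
\item For $z\in\RR^2$, $s>0$ and $u\in U$, we denote by $T(z,s,u)$ the three lines
$H(u_i,\langle z,u_i\rangle+s)$. They bound a triangle with outer normals $u_i$
and inscribed disc $B(z,s)$. Every ordered triple of lines which bounds a triangle
comes from exactly one $(z,s,u)$.
\item A disc is an \emph{inball of} a locally finite set of lines $\xi$ if it is
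inscribed in a triangle bounded by three lines of $\xi$, and no line of $\xi$
meets its interior.
\end{itemize}

\begin{Rk}
An inball of $\xi$ is the unique largest disc in its triangle, and hence in its
cell. Consequently, \emph{distinct inballs of $\xi$ have disjoint interiors}.

Conversely, consider a largest disc in a cell of $X$. The origin lies in the convex
hull of the outer normals at its points of contact, since otherwise the disc could
be moved and enlarged. Almost surely, no two lines of $X$ are parallel and no four
are tangent to one circle. So there are exactly three points of contact, and their
normals form a triple in $U$. Thus the inballs of $X$ are exactly the inballs of
its cells, and each comes from a single set of three lines.
\end{Rk}

\begin{Rk}
A triple $u\in U$ cuts $\SSS$ into arcs of lengths $\alpha,\beta,\gamma\in(0,\pi)$,
and $a(u)=\frac12(\sin\alpha+\sin\beta+\sin\gamma)$. There are two cyclic orders,
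and for given $\alpha$ the length $\beta$ ranges over $(\pi-\alpha,\pi)$. By
symmetry,
\begin{equation}\label{eq:const}
  \int_U a(u)\,\sigma^3(du)
  =2\pi\cdot2\cdot\frac32\int_0^\pi\alpha\sin\alpha\,d\alpha=6\pi^2 .
\end{equation}
\end{Rk}

\paragraph{Planting an inball}
Let $I\subset(0,\infty)$ be an interval of positive length, which may depend on
$\rho$. An \emph{exceedance} of $\xi$ is an inball of $\xi$ with centre in
$\window$ and radius in $I$. We write $N(\xi)$ for the number of exceedances, and
we put
\[
  \lambda:=2\pi^2\rho\int_I e^{-2\pi s}\,ds .
\]
Choose $z$ uniformly in $\window$, choose $s\in I$ with density proportional to
$e^{-2\pi s}$, and choose $u\in U$ with density $a(u)/(6\pi^2)$, independently of
each other and of $X$. Define
\[
  B^*:=B(z,s),\qquad T:=T(z,s,u),\qquad
  Y:=\{H\in X: H\cap B^*=\varnothing\},\qquad X^*:=Y\cup T .
\]
By construction, $B^*$ is an exceedance of $X^*$. The next lemma is a form of the
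well-known description of the typical cell through its inball (see Theorems~7.3.2
and~10.4.6 in~\cite{SW}). We include the usual proof.

\begin{Le}\label{Le:palm}
For every measurable function $f\geq0$,
\[
  \EE\bigg[\sum_{B\text{ exceedance of }X}f(B,X)\bigg]=\lambda\,\EE f(B^*,X^*).
\]
In particular, $\EE N(X)=\lambda$.
\end{Le}

\begin{proof}[Proof of Lemma~\ref{Le:palm}]
The Mecke formula (Corollary~3.2.3 in~\cite{SW}) states that, for measurable
$g\geq0$,
\[
  \EE\sum_{H_{1:3}}g(H_{1:3},X)
  =\int\EE g\big(H_{1:3},X\cup\{H_1,H_2,H_3\}\big)\,\mu^3(dH_{1:3}),
\]
where the sum runs over ordered triples $H_{1:3}=(H_1,H_2,H_3)$ of distinct lines
of $X$. Each exceedance corresponds to six such triples.

We substitute $H_{1:3}=T(z,s,u)$. The two representations $H(u_i,h_i)=H(-u_i,-h_i)$
of a line give the same element $dh_i\,\sigma(du_i)$, so we are free to use the
outer normals. For fixed $u$, the map
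$(z,s)\mapsto(\langle z,u_i\rangle+s)_{i\leq3}$ is linear with determinant
$\pm2a(u)$. Hence $\mu^3$ becomes $2a(u)\,dz\,ds\,\sigma^3(du)$.

Finally, for a fixed disc $B(z,s)$, the event that $X$ misses it has probability
$e^{-2\pi s}$ and is independent of the set $Y_{z,s}$ of lines of $X$ which miss
it. On this event $X=Y_{z,s}$. The left-hand side in the lemma is therefore
\[
  \frac13\int_{\window}\int_I\int_U
  \EE f\big(B(z,s),\,Y_{z,s}\cup T(z,s,u)\big)\,
  e^{-2\pi s}a(u)\,\sigma^3(du)\,ds\,dz ,
\]
which equals the right-hand side by~\eqref{eq:const}.
\end{proof}

\section{Technical results}\label{sec:technical}

\subsection{Poisson approximation}
Let $D:=T\cup(X\setminus Y)$ be the set of lines which were added or deleted. We
call a disc \emph{disturbed} if it differs from $B^*$, is an exceedance of $X$ or
of $X^*$, and meets a line of $D$. Let $\bad$ be the event that a disturbed disc
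exists.

\begin{Le}\label{Le:poisson}
If $\lambda\to\tau\in(0,\infty)$ and $\PP(\bad)\to0$ as $\rho\to\infty$, then
$N(X)$ converges in distribution to $\Po(\tau)$.
\end{Le}

\begin{proof}[Proof of Lemma~\ref{Le:poisson}]
Whether a disc is an exceedance depends only on the lines which meet it. So,
outside $\bad$, the sets $X$ and $X^*$ have the same exceedances apart from $B^*$.
Almost surely $B^*$ is not an exceedance of $X$, because $z$ is uniform and
independent of $X$. Thus $N(X^*)=N(X)+1$ almost surely outside $\bad$.

For $k\geq1$, Lemma~\ref{Le:palm} with $f(B,\xi)=\ind{N(\xi)=k}$ gives
$k\PP(N(X)=k)=\lambda\PP(N(X^*)=k)$. Therefore
\[
  \big|\,k\PP(N(X)=k)-\lambda\PP(N(X)=k-1)\,\big|\leq\lambda\PP(\bad)\conv0 .
\]
The laws of $N(X)$ are tight, since their means are bounded. Every subsequential
limit $(p_k)_{k\geq0}$ is a probability distribution with $kp_k=\tau p_{k-1}$ for
all $k\geq1$, and so equals $\Po(\tau)$.
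\end{proof}

\subsection{Lattice points near a line}

\begin{Le}\label{Le:lattice}
Let $H$ be a line and let $0<\delta\leq w\leq\rho^{1/2}$. At most
$c\,w\rho^{1/2}\delta^{-2}$ points of $\delta\ZZ^2$ are within distance $w$ of both
$H$ and $\window$.
\end{Le}

\begin{proof}[Proof of Lemma~\ref{Le:lattice}]
The lattice squares of side $\delta$ centred at these points have disjoint
interiors. They lie in a rectangle with sides $4w$ and
$\operatorname{diam}(\window)+4w$, and the bound follows by comparing areas.
\end{proof}

\section{Asymptotics for cells with small inradii}\label{sec:small}
Fix $t>0$ and take
\[
  \varepsilon:=\frac{t}{2\pi^2\rho},\qquad I:=(0,\varepsilon),
  \qquad\text{so that}\qquad
  \lambda=\pi\rho\,(1-e^{-2\pi\varepsilon})\conv t .
\]

\begin{Prop}\label{Prop:small}
For this choice of $I$, we have $\PP(\bad)\to0$ as $\rho\to\infty$.
\end{Prop}

\subsection*{Proofs}

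\begin{proof}[Proof of Proposition~\ref{Prop:small}]
Define
\[
  \kappa:=\max\big\{\,|y| : |\langle y,u_i\rangle|\leq3
  \text{ for at least two indices } i\,\big\}
  \qquad\text{and}\qquad K:=B(z,\kappa\varepsilon).
\]
The variable $\kappa$ is finite, as the $u_i$ are pairwise linearly independent,
and its law does not depend on $\rho$. By dominated convergence,
\begin{equation}\label{eq:local}
  \PP(X\text{ meets }K)=\EE\big[1-e^{-2\pi\kappa\varepsilon}\big]\conv0 .
\end{equation}
A point $y$ within distance $2\varepsilon$ of the $i$-th line of $T$ satisfies
$|\langle y-z,u_i\rangle|\leq3\varepsilon$. Hence $K$ contains every disc of radius
less than $\varepsilon$ which meets two lines of $T$. In particular,
$B^*\subset K$.

Suppose that $X$ misses $K$, so that $D=T$, and let $B$ be a disturbed disc. It is
inscribed in a triangle bounded by three lines of $X\cup T$. Since $B\neq B^*$, one
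of these lines belongs to $X$, and so $B\not\subset K$. Thus $B$ meets only one
line of $T$, and at least two of the three lines belong to $X$.

Let $x$ be a point of $\varepsilon\ZZ^2$ nearest to the centre of $B$. Then
$B\subset B(x,2\varepsilon)$, so that
\begin{enumerate}[(a)]
\item $x$ is within distance $2\varepsilon$ of $\window$ and of a line of $T$;
\item at least two lines of $X$ meet $B(x,2\varepsilon)$.
\end{enumerate}
By Lemma~\ref{Le:lattice}, at most $c\rho^{1/2}\varepsilon^{-1}$ lattice points
satisfy~(a). Since $X$ is independent of $T$, each of them satisfies~(b) with
conditional probability at most $(4\pi\varepsilon)^2$. We conclude that
\[
  \PP(\bad)\leq\PP(X\text{ meets }K)+c\rho^{1/2}\varepsilon\conv0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:main} (i)]
The case $t=0$ is trivial. For $t>0$, we have $m_{\window}[r]\geq\varepsilon$
exactly when $N(X)\leq r-1$. By Proposition~\ref{Prop:small} and
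Lemma~\ref{Le:poisson}, $N(X)$ converges in distribution to $\Po(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:triangle}]
We argue as Bonnet~\cite{Bo} does for the typical cell. The disc $K$ contains the
vertices of the triangle bounded by $T$, and hence the whole triangle. If $X$
misses $K$, this triangle is the cell of $X^*$ which contains $B^*$. By
Lemma~\ref{Le:palm} and~\eqref{eq:local}, the mean number of exceedances of $X$
whose cell is not a triangle is at most $\lambda\PP(X\text{ meets }K)\to0$. So the
conclusion of the theorem fails with probability at most
\[
  \PP\big(m_{\window}[r]\geq\varepsilon\big)+o(1)
  \conv e^{-t}\sum_{k=0}^{r-1}\frac{t^k}{k!}.
\]
It remains to let $t\to\infty$.
\end{proof}

\section{Asymptotics for cells with large inradii}\label{sec:large}
Fix $t\in\RR$ and take
\[
  v:=\frac{\log(\pi\rho)+t}{2\pi},\qquad I:=(v,2v],
  \qquad\text{so that}\qquad
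  \lambda=\pi\rho\,(e^{-2\pi v}-e^{-4\pi v})\conv e^{-t}.
\]

\begin{Prop}\label{Prop:large}
For this choice of $I$, we have $\PP(\bad)\leq c\,(\log\rho)^2\rho^{-1/6}$.
\end{Prop}

Call a point $x$ \emph{vacant} if no line of $Y$ meets $B(x,v-1)$. Write $\PP'$ for
the conditional probability given $z$, $s$, $u$ and $X\setminus Y$. Under $\PP'$,
the set $D$ is fixed, while $Y$ is a Poisson process whose intensity is $\mu$
restricted to the lines which miss $B^*$. The following lemma is a rough
counterpart of the estimates for two balls in~\cite{CH} and~\cite{O}.

\begin{Le}\label{Le:vacant}
Let $x\in\RR^2$.
\begin{enumerate}[(i)]
\item If $|x-z|\geq\sqrt2\,s$, then $\PP'(x\text{ is vacant})\leq c\rho^{-1/4}$.
\item If $|x-z|\geq6v$, then $\PP'(x\text{ is vacant})\leq c\rho^{-2/3}$.
\end{enumerate}
\end{Le}

\subsection*{Proofs}

\begin{proof}[Proof of Proposition~\ref{Prop:large}]
For $B^*$ to meet an exceedance of $X$, the point $z$ must fall within distance
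$4v$ of one of $N(X)$ centres. Since $z$ is uniform and independent of $X$, this
has probability at most $\lambda\pi(4v)^2/\rho$.

Suppose that this does not happen, and let $B$ be a disturbed disc. Then $B$ and
$B^*$ have disjoint interiors. Indeed, either $B$ is an exceedance of $X$, or $B$
and $B^*$ are distinct inballs of $X^*$. Let $x$ be a point of $\ZZ^2$ nearest to
the centre of $B$. Both radii lie in $(v,2v]$ and $v$ is large, so that
\begin{enumerate}[(a)]
\item $x$ is within distance $3v$ of $\window$ and of a line of $D$;
\item $|x-z|\geq s+v-1\geq\frac32s-1\geq\sqrt2\,s$;
\item $x$ is vacant, because $B(x,v-1)$ lies in the interior of $B$ and
$Y\subset X\cap X^*$.
\end{enumerate}
We take a union bound under $\PP'$ over the lattice points which satisfy (a) and
(b). At most $cv^2$ of them have $|x-z|<6v$, and to these we apply
Lemma~\ref{Le:vacant}~(i). By Lemma~\ref{Le:lattice}, there are at most
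$c\,v\rho^{1/2}\,\#D$ others, and to these we apply Lemma~\ref{Le:vacant}~(ii).
Since $\EE[\#D]=3+2\pi\EE[s]\leq cv$, taking expectations gives
\[
  \PP(\bad)\leq cv^2\big(\rho^{-1}+\rho^{-1/4}+\rho^{1/2}\rho^{-2/3}\big)
  \leq c\,(\log\rho)^2\rho^{-1/6}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Le:vacant}]
Up to a null set, the lines which meet $B(x,v-1)$ are the lines
$H(n,\langle x,n\rangle+h)$ with $n\in\SSS$ and $0<h<v-1$. In these coordinates,
$\mu$ is $dh\,\sigma(dn)$. Let $\theta$ be the angle between $n$ and $x-z$. Such a
line misses $B^*$ exactly when
\[
  \big|\,|x-z|\cos\theta+h\,\big|>s .
\]
In case~(i), this holds for all $h$ when $\cos\theta>1/\sqrt2$, which is a fraction
$p=1/4$ of the directions. In case~(ii), it holds for all $h$ when
$|\cos\theta|>1/2$, since the left-hand side then exceeds $3v-v\geq s$. This is a
fraction $p=2/3$ of the directions. In both cases,
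\[
  \PP'(x\text{ is vacant})\leq e^{-2\pi p(v-1)}\leq c\rho^{-p}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:main} (ii)]
By Lemma~\ref{Le:palm} applied to the interval $(2v,\infty)$, the mean number of
cells with incentre in $\window$ and inradius greater than $2v$ is
$\pi\rho e^{-4\pi v}$, which tends to zero. When there is no such cell, we have
$M_{\window}[r]\leq v$ exactly when $N(X)\leq r-1$. By
Proposition~\ref{Prop:large} and Lemma~\ref{Le:poisson}, $N(X)$ converges in
distribution to $\Po(e^{-t})$.
\end{proof}

\end{document}
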